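# A short proof of the Bearden–Crann characterizations of amenable actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bearden and Crann characterized amenable $W^*$- and $C^*$-dynamical systems over arbitrary locally compact groups by a Reiter property and by Herz–Schur multipliers. We prove both of their main theorems, together with the Ozawa–Suzuki improvement of the second, from textbook facts. The proof has three parts: a separation argument using slice maps, a multiplicative domain argument, and an equicontinuity argument.

## 1. Introduction

Throughout, $G$ is a locally compact group with left Haar measure and modular function $\Delta$. No countability or exactness assumption is made, and $C^*$-algebras need not be unital.

Let $\alpha$ be an action of $G$ on a $C^*$-algebra or a von Neumann algebra. For norm-continuous, compactly supported functions $\xi,\eta$ from $G$ to the algebra, put
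$$\langle\xi,\eta\rangle=\int\xi(s)^*\eta(s)\,ds,\qquad (t\xi)(s)=\alpha_t(\xi(t^{-1}s)),\qquad h_\xi(s)(a)=\langle\xi,a(s\xi)\rangle .$$
For $\xi=(\xi^n)\in C_c(G,\ell^2(A))$, put $\langle\xi,\xi\rangle=\sum_n\langle\xi^n,\xi^n\rangle$ and $h_\xi=\sum_n h_{\xi^n}$.

Let $(M,G,\alpha)$ be a $W^*$-dynamical system with $M\subseteq B(H)$ and centre $Z$. Write $M_c$ and $Z_c$ for the $C^*$-subalgebras of elements with norm-continuous orbit maps. The system is *amenable* [AD1] if there is a norm-one projection $L^\infty(G)\bar\otimes M\to M$ intertwining $\beta_t=\lambda_t\otimes\alpha_t$ with $\alpha_t$. Here $\lambda$ is left translation.

On $\mathcal H=L^2(G,H)$ define
$$(\pi(a)\eta)(t)=\alpha_{t^{-1}}(a)\eta(t),\qquad (u_s\eta)(t)=\eta(s^{-1}t).$$
These operators generate the crossed product $G\bar\ltimes M$. The *Herz–Schur multiplier* $\Theta(h_\xi)$ [MTT] is the normal map on it given by
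$$\pi(a)u_s\mapsto\pi(h_\xi(s)(a))u_s .$$
On a reduced $C^*$-crossed product $G\ltimes A$, it is the integrated form of this map. We prove its existence in Section 4. Finally, for $\eta\in\mathcal H$, define two elements of $L^2(G\times G,H)$ by
$$W_\alpha(\xi\otimes_\alpha\eta)(s,t)=(t^{-1}\xi)(s)\eta(t),\qquad(\xi\cdot\eta)(s,t)=\xi(s)\eta(t).$$

**Theorem A** ([BC, Theorems 1.1 and 3.6]). *The following are equivalent.*

1. *$(M,G,\alpha)$ is amenable.*
2. *There is a net $\xi_i\in C_c(G,Z_c)$ with $\langle\xi_i,\xi_i\rangle=1$ and $\langle\xi_i,s\xi_i\rangle\to1$ weak\*, uniformly on compact subsets of $G$.*
3. *There is a net $\xi_i\in C_c(G,Z_c)$ with $\langle\xi_i,\xi_i\rangle=1$ and $\|W_\alpha(\xi_i\otimes_\alpha\eta)-\xi_i\cdot\eta\|\to0$ for all $\eta\in\mathcal H$.*
4. *There is a net $\xi_i\in C_c(G,M_c)$ with $\langle\xi_i,\xi_i\rangle=1$ and $\Theta(h_{\xi_i})\to\mathrm{id}_{G\bar\ltimes M}$ point-weak\*.*
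5. *$(Z,G,\alpha)$ is amenable.*
6. *There is a net $\theta_i\in C_c(G,Z)$ of positive type with $\|\theta_i(e)\|\le1$ and $\theta_i(s)\to1$ weak\*, uniformly on compact sets.*

*Positive type* means that all finite matrices $[\alpha_{s_j}(\theta(s_j^{-1}s_k))]$ are positive. We call a net as in (2) a *Reiter net*.

A $C^*$-dynamical system $(A,G,\alpha)$ has a universal enveloping $W^*$-system $A''_\alpha$ [I]. It is *amenable* in the sense of [BEW] if $A''_\alpha$ satisfies (6).

**Theorem B** ([BC, Theorem 1.2], [OS]). *The following are equivalent.*

1. *$(A,G,\alpha)$ is amenable in the sense of [BEW].*
2. *There is a net $\xi_i\in C_c(G,\ell^2(A))$ with $\langle\xi_i,\xi_i\rangle\le1$ such that $h_{\xi_i}(e)\to\mathrm{id}_A$ and $\Theta(h_{\xi_i})\to\mathrm{id}_{G\ltimes A}$ in the point-norm topologies.*
3. *There is a net $\xi_i\in C_c(G,\ell^2(A))$ with $\langle\xi_i,\xi_i\rangle\le1$ such that $\|h_{\xi_i}(s)(w(s))-w(s)\|\to0$ uniformly on compact sets, for each $w\in C_c(G,A)$.*
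4. *The $W^*$-system $A''_\alpha$ is amenable.*

*The nets can be chosen in $C_c(G,A)$. If $Z(A^{**})=Z(A)^{**}$, they can be chosen in $C_c(G,Z(A))$, and then $h_{\xi_i}(s)(a)=a\langle\xi_i,s\xi_i\rangle$.*

### Previous work

The Reiter property is due to Anantharaman-Delaroche for discrete groups [AD2], to Buss, Echterhoff and Willett for exact groups [BEW], and to Bearden and Crann in general. The equivalence of (1) and (5) in Theorem A goes back to [AD1].

Ozawa and Suzuki [OS] replaced $\ell^2(A)$ by $A$ and shortened the passage from $A''_\alpha$ to $A$. They take the Reiter property from [BC] as input. The shortest earlier route I know to both theorems combines [BC] and [OS]. Later work treats Fell bundles [BF], using these results, and the equivalence of measurewise and topological amenability for groupoids [K].

### What is new

The theorems are known, and the contribution is the proof. It quotes no result about amenability or Herz–Schur multipliers. The changes are as follows.

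| Step | Earlier proofs | This proof |
|---|---|---|
| Expectation to almost invariant functions | Lifting theorem, measurable representatives, module tensor products, two topologies on $L^1(G,M)$ [BC] | One separation and an infimum of slices |
| Uniformity on compact sets | A long covering argument [BC, Lemma 3.5] | A seminorm on $C_c(G)$ |
| Existence of $\Theta(h_\xi)$ | Positive definite $A^*$-valued functions [BC] | A compression |
| Converse implications | Granirer–Leinert theorem, weak\* Haagerup tensor products, an imported monotone limit argument, and [AD2, Proposition 2.5], all used in [BC] | One multiplicative domain lemma and an operator square root |
| From $A''_\alpha$ to $A$ | Self-dual completions and Haagerup tensor products [BC], or quasi-centrality, a selection for each state and a second uniformity lemma [OS] | One fixed convolution and equicontinuity |

The proof gives two small additions. Formula (4.2) below holds for non-central $\xi$, a point left open before Proposition 3.12 of [BC]. Also, the condition on $h_{\xi_i}(e)$ in Theorem B(2) can be omitted.

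Several ideas are borrowed:

- The convexity argument is Day's. Its combination with the Radon–Nikodym theorem and the lattice structure of $Z$ comes from [AD2, Lemme 3.1], as in [BC].
- Smoothing by convolution is classical (Reiter, Hulanicki, Namioka). States are averaged in [OS]. Kranz [K, Lemma 3.2] averages both measures and Reiter functions, which is close to our use of convolution in Sections 3 and 6.
- The compression rests on Fell absorption, and the square root is Godement's device.
- The disjoint translates in Section 6 are from [OS].

## 2. Tools and notation

We use the theorems of Hahn–Banach, Mazur and Kaplansky, and the following standard facts.

- A norm-one projection onto a $C^*$-subalgebra is positive and bimodular (Tomiyama).
- If $0\le\varphi\le\psi$ are normal functionals on an abelian von Neumann algebra, then $\varphi=\psi(d\,\cdot)$ for a positive element $d$ (Radon–Nikodym).
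- Completely positive contractions (c.c.p. maps) from a $C^*$-algebra to $B(\mathcal H)$ form a point-weak\* compact set.
- Let $\Phi$ be c.c.p., with $\Phi(x^*x)=\Phi(x)^*\Phi(x)$ and $\Phi(xx^*)=\Phi(x)\Phi(x)^*$. Then $\Phi(xX)=\Phi(x)\Phi(X)$ and $\Phi(Xx)=\Phi(X)\Phi(x)$ for all $X$. Such $x$ form the *multiplicative domain* of $\Phi$ [BO, Proposition 1.5.7].
- In a $W^*$-system, $t\mapsto\omega\circ\alpha_t$ is norm-continuous for each $\omega\in M_*$.

About $A''_\alpha$ we need only its description [I]. It equals $zA^{**}$ for a central projection $z$, and contains $A\cong zA$ equivariantly. Its predual consists of those $\varphi\in A^*$ for which $t\mapsto\varphi\circ\alpha_t$ is norm-continuous.

Let $\mathcal P=\{f\in C_c(G):f\ge0,\ \int f=1\}$. For $k\in C_c(G)$, a function $\xi$ and a functional $\varphi$, put
$$k^t(r)=\Delta(t)^{-1}k(rt^{-1}),\qquad (k*\xi)(s)=\int k(r)(r\xi)(s)\,dr,\qquad \varphi_k(a)=\int k(r)\varphi(\alpha_r(a))\,dr .$$
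The middle integral is a weak\* integral. Changes of variable give
$$t(k*\xi)=(\lambda_tk)*\xi,\qquad k*(t\xi)=k^t*\xi,\qquad\varphi_k\circ\alpha_t=\varphi_{k^t}.\tag{2.1}$$
If $\varphi\in M_*$, then $\varphi_k\in M_*$. By the last identity, $\varphi_k$ is normal on $A''_\alpha$ for *every* $\varphi\in A^*$.

Convolution maps the algebraic tensor product $C_c(G)\odot Z$ into $C_c(G,Z_c)$. Indeed, $l\mapsto\int l(r)\alpha_r(x)\,dr$ is a bounded map $L^1(G)\to Z_c$ for each $x\in Z$. The value $(k*(f\otimes x))(s)$ is the image of $r\mapsto k(r)f(r^{-1}s)$, which depends continuously on $s$ and vanishes for $s$ outside a compact set.

For $\omega\in M_*^+$, write $\|\xi\|_\omega=\omega(\langle\xi,\xi\rangle)^{1/2}$ and $\|\xi\|=\|\langle\xi,\xi\rangle\|^{1/2}$. Then
$$\|t\xi\|_\omega=\|\xi\|_{\omega\circ\alpha_t},\qquad|\omega(\langle\xi,a\eta\rangle)|\le\|a\|\,\|\xi\|_\omega\|\eta\|_\omega.\tag{2.2}$$
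If $\langle\xi_i,\xi_i\rangle=1$, the convergence in Theorem A(2) is equivalent to
$$\|t\xi_i-\xi_i\|_\omega\to0\quad\text{uniformly on compact sets, for each }\omega\in M_*^+.\tag{2.3}$$
To see this, expand the square in one direction and use (2.2) in the other.

## 3. The Reiter property

**Proposition 1.** *If $(Z,G,\alpha)$ is abelian and amenable, it has a Reiter net.*

*Proof.* Put $N=L^\infty(G)\bar\otimes Z$, and let $P:N\to Z$ be an equivariant norm-one projection. Since $Z$ is abelian,
$$|g|_\omega=\int\omega(|g(s)|)\,ds\qquad(\omega\in Z_*^+)$$
is a seminorm on the self-adjoint functions $g\in C_c(G,Z)$.

For self-adjoint $g=\sum_jf_j\otimes z_j\in C_c(G)\odot Z$, define a normal, $Z$-linear, $*$-preserving map $P_g:N\to Z$ by
$$P_g(F)=\sum_jz_j\,(f_j\otimes\mathrm{id})(F),$$
where $f_j\otimes\mathrm{id}$ is the slice map. Checking on elementary tensors gives $P_{tg}=\alpha_tP_g\beta_t^{-1}$, and $P_g(F)=\int g(s)F(s)\,ds$ for $F\in C_0(G,Z)\subseteq N$. Taking the contraction $F=g(|g|+c)^{-1}$ and letting $c\downarrow0$, we get
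$$|g|_\omega\le\|\omega\circ P_g\|.\tag{3.1}$$

Let $K$ be the convex set of finite sums $\sum_jf_j\otimes z_j$ with $f_j\in\mathcal P$, $z_j\in Z_+$ and $\sum_jz_j=1$.

**Step 1: there is a net $g_i\in K$ with $|tg_i-g_i|_\omega\to0$ for every $t$ and $\omega$.**

Fix a finite set $S\subseteq G$, a functional $\omega\in Z_*^+$ and $\varepsilon>0$. The seminorms increase with $\omega$, so by (3.1) it suffices to find $g\in K$ with $\sum_{t\in S}\|\omega\circ P_{tg-g}\|<\varepsilon$.

Suppose there is none. Separation in the $\ell^1$-sum $\bigoplus_SN_*$ gives elements $F_t\in N$ with
$$\operatorname{Re}\sum_{t\in S}\omega(P_{tg-g}(F_t))\ge\varepsilon\qquad(g\in K).$$
Passing to real parts, we may assume the $F_t$ are self-adjoint. Put $\psi=\omega+\sum_{t\in S}\omega\circ\alpha_t$. Write $\omega=\psi(d\,\cdot)$ and $\omega\circ\alpha_t=\psi(d_t\,\cdot)$, and set
$$F=\sum_{t\in S}\big((1\otimes d_t)\beta_t^{-1}(F_t)-(1\otimes d)F_t\big)=F^*.$$
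For every $Z$-linear map $Q:N\to Z$,
$$\psi(Q(F))=\sum_{t\in S}\omega\big((\alpha_tQ\beta_t^{-1}-Q)(F_t)\big).$$
Hence $\psi(P(F))=0$, while $\psi(P_g(F))\ge\varepsilon$ for all $g\in K$.

In the lattice of self-adjoint elements of $Z$, let
$$m=\inf_{f\in\mathcal P}(f\otimes\mathrm{id})(F).$$
The minimum of finitely many slices equals $\sum_jp_j(f_j\otimes\mathrm{id})(F)$ for some projections $p_j$ with sum $1$. It is therefore $P_g(F)$ for some $g\in K$. These finite minima decrease to $m$, so $\psi(m)\ge\varepsilon$ by normality.

Now put $X=F-1\otimes m$. We have $(f\otimes\mathrm{id})(X)\ge0$ for $f\in\mathcal P$, hence for all $f\in L^1(G)_+$. Let $\eta=\sum_j1_{E_j}\otimes v_j$, with disjoint sets $E_j$ of finite measure and $v_j\in H$. Since $X$ commutes with $L^\infty(G)\otimes1$,
$$\langle\eta,X\eta\rangle=\sum_j\langle v_j,(1_{E_j}\otimes\mathrm{id})(X)v_j\rangle\ge0 .$$
Such vectors are dense, so $F\ge1\otimes m$. Thus $0=\psi(P(F))\ge\psi(m)\ge\varepsilon$, a contradiction.

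**Step 2: convolution makes the convergence uniform.**

For real $k\in C_c(G)$ and self-adjoint $g\in C_c(G)\odot Z$, commutativity gives $|k*g|\le|k|*|g|$. Integrating,
$$|k*g|_\omega\le|g|_{\omega_{|k|}}.\tag{3.2}$$
Fix $\omega$ and define seminorms on $C_c(G,\mathbb R)$ by
$$q_i(k)=|k*g_i|_\omega,\qquad q(k)=\limsup_iq_i(k).$$
By (3.2), they are all bounded by $\|\omega\|\|k\|_1$. For $f\in\mathcal P$ and $t\in G$, Step 1 gives
$$q_i(f^t-f)=|f*(tg_i-g_i)|_\omega\le|tg_i-g_i|_{\omega_f}\to0 .$$
For $k\in\mathcal P$ we have $f*k-f=\int k(t)(f^t-f)\,dt$ in $L^1(G)$, so $q(f*k-f)=0$. Hence $q(f*(k-k'))=0$ for all $k,k'\in\mathcal P$. Letting $f$ run through an approximate identity gives $q(k-k')=0$.

Now fix $f\in\mathcal P$ and put $g_i'=f*g_i\in C_c(G,Z_c)$. Then $g_i'\ge0$ and $\int g_i'=1$, and
$$|tg_i'-g_i'|_\omega=q_i(\lambda_tf-f)\to0 .$$
This convergence is uniform on each compact set $C\subseteq G$, because the $q_i$ are uniformly Lipschitz and $\{\lambda_tf-f:t\in C\}$ is compact in $L^1(G)$.

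Finally, put $\xi_i=(g_i')^{1/2}\in C_c(G,Z_c)$, so that $\langle\xi_i,\xi_i\rangle=1$. The inequality $(\sqrt x-\sqrt y)^2\le|x-y|$ gives $\|t\xi_i-\xi_i\|_\omega^2\le|tg_i'-g_i'|_\omega$. This proves (2.3). ∎

## 4. Multipliers are compressions

Identify $L^2(G)\otimes\mathcal H=L^2(G,\mathcal H)=L^2(G\times G,H)$, where the second variable belongs to $\mathcal H$. On this space define
$$U_r=\lambda_r\otimes u_r,\qquad(W\zeta)(s,t)=\zeta(ts,t),\qquad\delta(x)=W^*(1\otimes x)W\quad(x\in G\bar\ltimes M).$$
The operator $W$ is unitary, so $\delta$ is a normal $*$-homomorphism. Direct substitution gives $\delta(\pi(a))=1\otimes\pi(a)$ and $\delta(u_r)=U_r$.

For $\xi\in C_c(G,M)$, define $V_\xi:\mathcal H\to L^2(G,\mathcal H)$ and a normal completely positive map $\Phi_\xi$ by
$$(V_\xi\eta)(s)=\pi(\xi(s))\eta,\qquad\Phi_\xi(X)=V_\xi^*XV_\xi .$$
From the definitions,
$$V_\xi^*V_{\xi'}=\pi(\langle\xi,\xi'\rangle),\qquad(1\otimes\pi(a))U_rV_\xi=V_{a(r\xi)}u_r .$$
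Therefore $\Phi_\xi(\delta(\pi(a)u_r))=\pi(h_\xi(r)(a))u_r$. So the multiplier exists and is completely positive, and we have
$$\Theta(h_\xi)=\Phi_\xi\circ\delta,\qquad\Phi_\xi(1)=\pi(\langle\xi,\xi\rangle),\qquad\Phi_\xi(1\otimes y)=\Phi_\xi(1)\,y\quad(y\in\pi(M)').\tag{4.1}$$
Since $(WV_\xi\eta)(s,t)=\alpha_{t^{-1}}(\xi(ts))\eta(t)$, we also have
$$WV_\xi\eta=W_\alpha(\xi\otimes_\alpha\eta),\qquad\Theta(h_\xi)(x)=(WV_\xi)^*(1\otimes x)WV_\xi.\tag{4.2}$$

For a $C^*$-system, take $M=A''_\alpha$. Then $G\ltimes A$ is the norm closure of the operators $\int\pi(w(s))u_s\,ds$ with $w\in C_c(G,A)$. For $\xi\in C_c(G,\ell^2(A))$, put $\Phi_\xi=\sum_n\Phi_{\xi^n}$. This sum converges in norm because $\sum_n\langle\xi^n,\xi^n\rangle$ does, and (4.1) still holds. By normality,
$$\Theta(h_\xi)\Big(\int\pi(w(s))u_s\,ds\Big)=\int\pi\big(h_\xi(s)(w(s))\big)u_s\,ds.\tag{4.3}$$

The next lemma gives all the converse implications. In it and its applications, we identify $M$ with $\pi(M)$ and take commutants in $B(\mathcal H)$. Then $\alpha_r=\operatorname{Ad}u_r$ and $\beta_r=\operatorname{Ad}U_r$.

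**Lemma 2.** *Let $A\subseteq M$ be a weak\*-dense $C^*$-subalgebra. Suppose that a c.c.p. map $\Phi:B(L^2(G)\otimes\mathcal H)\to B(\mathcal H)$ satisfies*
$$\Phi(U_r)=u_r\quad(r\in G),\qquad\Phi(1\otimes y)=y\quad(y\in A\cup M').$$
*Then $(Z,G,\alpha)$ is amenable. If $A=M$, then $(M,G,\alpha)$ is amenable.*

*Proof.* The multiplicative domain of $\Phi$ contains all $U_r$, $1\otimes A$ and $1\otimes M'$. In particular, $\Phi(U_rFU_r^*)=u_r\Phi(F)u_r^*$ for all $F$.

Each $F\in L^\infty(G)\bar\otimes M$ commutes with $1\otimes M'$, so $\Phi(F)\in M''=M$. If $A=M$, this restriction of $\Phi$ is the required projection.

In general, each $F\in L^\infty(G)\bar\otimes Z$ also commutes with $1\otimes A$, so $\Phi(F)\in M\cap A'=Z$. Since $Z\subseteq M'$, this restriction is an equivariant projection onto $Z$. ∎

## 5. Proof of Theorem A

**(1)⇒(5).** By bimodularity, the projection maps $L^\infty(G)\bar\otimes Z$ into $Z$.

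**(5)⇒(2).** This is Proposition 1.

**(2)⇒(3).** The maps $WV_{\xi_i}$ and $J_i:\eta\mapsto\xi_i\cdot\eta$ are isometries. So it suffices to take $\eta=k\otimes v$ with $k\in C_c(G)$ and $v\in H$. With $\omega=\langle v,\cdot\,v\rangle$, (2.3) gives
$$\|WV_{\xi_i}\eta-J_i\eta\|^2=\int|k(t)|^2\,\|t^{-1}\xi_i-\xi_i\|_\omega^2\,dt\to0 .$$

**(3)⇒(4).** On $L^2(G,H)$, multiplication by a constant $\xi_i(s)\in Z\subseteq B(H)$ commutes with $\pi(M)$ and $u(G)$. Hence $(1\otimes x)J_i=J_ix$ for $x\in G\bar\ltimes M$. Put $D_i=WV_{\xi_i}-J_i$, which tends to $0$ strongly. By (4.2),
$$\Theta(h_{\xi_i})(x)-x=(WV_{\xi_i})^*\big((1\otimes x)D_i-D_ix\big).$$
This bounded net tends to $0$ strongly, hence weak\*.

**(4)⇒(1).** Let $\Phi$ be a cluster point of the maps $\Phi_{\xi_i}$. By (4.1), $\Phi\circ\delta=\mathrm{id}$ and $\Phi(1\otimes y)=y$ for $y\in M'$. Apply Lemma 2 with $A=M$.

**(2)⇒(6).** Take $\theta_i(s)=\langle\xi_i,s\xi_i\rangle$. This lies in $C_c(G,Z)$, and is of positive type because $\alpha_s(\theta_i(s^{-1}t))=\langle s\xi_i,t\xi_i\rangle$.

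**(6)⇒(1).** Fix $\theta=\theta_i$. Positivity of $2\times2$ matrices gives $\|\theta(s)\|\le1$ for all $s$. For $\zeta\in C_c(G,\mathcal H)$, put
$$(T\zeta)(s)=\int\alpha_s(\theta(s^{-1}t))\zeta(t)\,dt=\int\alpha_s(\theta(t))\zeta(st)\,dt .$$
By Minkowski's inequality, $T$ extends to $L^2(G,\mathcal H)$ with norm at most $\int\|\theta(t)\|\Delta(t)^{-1/2}dt$. It is positive, since $\langle\zeta,T\zeta\rangle$ is the integral of a continuous, compactly supported, positive semidefinite scalar kernel. It commutes with $1\otimes Z'$ and, by left invariance, with every $U_r$.

For $f\in\mathcal P$, define $V_f\eta=T^{1/2}(f\otimes\eta)$. Since $T^{1/2}$ has the same commutation properties, for $r\in G$ and $y\in Z'$ we get
$$V_f^*U_r(1\otimes y)V_f=\Big(\iint f(s)f(t)\,\alpha_s(\theta(s^{-1}rt))\,ds\,dt\Big)u_ry .$$
Taking $r=e$ and $y=1$ shows that $\|V_f\|\le1$. As the support of $f$ shrinks to $e$, the double integral tends weak\* to $\theta(r)$. So a cluster point $\Phi_i$ of the maps $V_f^*(\cdot)V_f$ satisfies
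$$\Phi_i(U_r(1\otimes y))=\theta_i(r)u_ry .$$
A cluster point $\Phi$ of the $\Phi_i$ then satisfies $\Phi(U_r(1\otimes y))=u_ry$. Since $M\cup M'\subseteq Z'$, Lemma 2 applies with $A=M$. ∎

## 6. Proof of Theorem B

In this section $M=A''_\alpha$, with centre $Z$.

**Proposition 3.** *Suppose $M$ has a Reiter net. Let $B\subseteq A$ be an invariant $C^*$-subalgebra whose weak\* closure in $M$ contains $Z$. Then there is a net $\eta_j\in C_c(G,B)$ with $\|\eta_j\|\le1$ such that $h_{\eta_j}(s)(a)\to a$ in norm, uniformly on compact subsets of $G\times A$.*

*Proof.* For $\zeta\in C_c(G,M_c)$, the triangle inequality, (2.2) and Cauchy–Schwarz give
$$\|k*\zeta\|\le\|k\|_1\|\zeta\|\quad(k\in C_c(G)),\qquad\|k*\zeta\|_\omega\le\|\zeta\|_{\omega_k}\quad(k\in\mathcal P).\tag{6.1}$$

**Step 1: weak\* convergence.** Let $(\xi_i)$ be a Reiter net. Each $\xi_i$ is a norm limit of contractions $\sum_{l=1}^nk_l\otimes z_l$, with $k_l\in C_c(G)$ orthonormal and $z_l\in Z$. The norm of such a sum is the norm of the column $(z_l)$. By Kaplansky's theorem for $n\times n$ matrices over $B$, this column is a $\sigma$-strong limit of contractive columns over $B$.

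So, for every $i$, $\omega\in M_*^+$ and $\varepsilon>0$, some $\zeta\in C_c(G,B)$ satisfies $\|\zeta\|\le1$ and $\|\zeta-\xi_i\|_\omega<\varepsilon$. Reindexing by the triples $(i,\omega,\varepsilon)$, we obtain contractions $\zeta_i\in C_c(G,B)$ with $\|\zeta_i-\xi_i\|_\omega\to0$ for every $\omega$. For each $k\in\mathcal P$, (6.1) and (2.3) give
$$\|k*\zeta_i-\xi_i\|_\omega\le\|\zeta_i-\xi_i\|_{\omega_k}+\sup_{r\in\operatorname{supp}k}\|r\xi_i-\xi_i\|_\omega\to0.\tag{6.2}$$

Fix one $f\in\mathcal P$. Then $f*\zeta_i$ is a contraction in $C_c(G,B)$. Put $h_i=h_{f*\zeta_i}$, so that
$$h_i(s)(a)=\langle f*\zeta_i,\ a((\lambda_sf)*\zeta_i)\rangle.\tag{6.3}$$
Since $\xi_i$ is central, $\langle\xi_i,a\xi_i\rangle=a$. Thus (6.2) and (2.2) show that $h_i(s)(a)\to a$ weak\* in $M$, for all $s$ and $a$.

**Step 2: norm convergence.** From (6.3), (6.1) and $\alpha_r(\langle\xi,\eta\rangle)=\langle r\xi,r\eta\rangle$, we get two estimates independent of $i$:
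$$\|\alpha_r(h_i(s)(a))-h_i(s)(a)\|\le\|\alpha_r(a)-a\|+\|a\|\big(\|\lambda_rf-f\|_1+\|\lambda_{rs}f-\lambda_sf\|_1\big),\tag{6.4}$$
$$\|h_i(s)(a)-h_i(s')(a')\|\le\|a-a'\|+\|a\|\,\|\lambda_sf-\lambda_{s'}f\|_1.\tag{6.5}$$

Fix $s$ and $a$, and put $x_i=h_i(s)(a)-a\in A$. For $\varphi\in A^*$ and $k\in\mathcal P$,
$$|\varphi(x_i)|\le|\varphi_k(x_i)|+\|\varphi\|\sup_{r\in\operatorname{supp}k}\|\alpha_r(x_i)-x_i\| .$$
The first term tends to $0$, because $\varphi_k$ is normal on $M$. By (6.4), the second term is arbitrarily small, uniformly in $i$, if $k$ is supported close to $e$. Hence $h_i(s)(a)\to a$ weakly in $A$.

By Mazur's theorem in finite powers of $A$, some net of convex combinations $h$ of the $h_i$ satisfies $h(s)(a)\to a$ in norm for every $(s,a)$. Convex combinations also satisfy (6.5). So the convergence is uniform on compact subsets of $G\times A$.

**Step 3: removing the convex combinations.** Each such $h$ has the form $\sum_{l=1}^nh_{\eta^l}$, with $\eta^l\in C_c(G,B)$ and $\sum_l\langle\eta^l,\eta^l\rangle\le1$. This already gives an $\ell^2(B)$-valued net. It remains to make it $B$-valued.

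Suppose $G$ is not compact, and let $C\ni e$ be compact. Replacing $\eta^l$ by $s\mapsto\Delta(t_l)^{1/2}\eta^l(st_l)$ changes neither $h_{\eta^l}$ nor $\langle\eta^l,\eta^l\rangle$. Since $G$ is not compact, we can choose the $t_l$ successively so that the compact sets $C\operatorname{supp}\eta^l$ become pairwise disjoint. Put $\eta=\sum_l\eta^l$. The cross terms vanish, so $\|\eta\|\le1$ and $h_\eta(s)=h(s)$ for $s\in C$. This gives the required net.

Suppose $G$ is compact, with Haar measure of mass $1$. The values of each $h$ lie in the closed span of $BAB$, so this span is $A$ by Step 2. An approximate unit $(b_j)$ of $B$ is therefore one for $A$. For the constant functions $\eta_j=b_j$, we get $h_{\eta_j}(s)(a)=b_j\,\alpha_s(\alpha_{s^{-1}}(a)b_j)\to a$, uniformly on compact subsets of $G\times A$. ∎

*Proof of Theorem B.*

**(1)⇔(4).** This is (6)⇔(1) of Theorem A.

**(4)⇒(3).** By Theorem A, $M$ has a Reiter net. Apply Proposition 3 with $B=A$ to the compact sets $\{(s,w(s)):s\in C\}$, where $C\subseteq G$ is compact. The resulting net lies in $C_c(G,A)$.

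If $Z(A^{**})=Z(A)^{**}$, then $Z(A)$ is weak\*-dense in $Z=zZ(A^{**})$. We may then take $B=Z(A)$.

**(3)⇒(2), with the same net.** Choosing $w$ with $w(e)=a$ gives $h_{\xi_i}(e)(a)\to a$. For $x=\int\pi(w(s))u_s\,ds$, (4.3) gives
$$\|\Theta(h_{\xi_i})(x)-x\|\le\int_{\operatorname{supp}w}\|h_{\xi_i}(s)(w(s))-w(s)\|\,ds\to0 .$$
Such $x$ are dense in $G\ltimes A$, and the multipliers are contractions by (4.1).

**(2)⇒(4).** Let $\Phi$ be a cluster point of the c.c.p. maps $\Phi_{\xi_i}$. Then $\Phi\circ\delta$ is the identity on $G\ltimes A$, so $\delta(G\ltimes A)$ lies in the multiplicative domain of $\Phi$. For $x\in G\ltimes A$ and $b\in A\cup u(G)$, we have $xb\in G\ltimes A$, and hence
$$x\,\Phi(\delta(b))=\Phi(\delta(xb))=xb .$$
Since $G\ltimes A$ acts nondegenerately on $\mathcal H$, it follows that $\Phi(\delta(b))=b$. That is, $\Phi(1\otimes a)=a$ for $a\in A$, and $\Phi(U_r)=u_r$ for $r\in G$.

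In particular $\Phi(1)=1$, so (4.1) gives $\Phi(1\otimes y)=y$ for $y\in M'$. By Lemma 2, the action on $Z$ is amenable. By Theorem A, so is the action on $M$. ∎
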